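# Gelation thresholds and self-similarity for coagulation–fragmentation equations with balanced growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coagulation kernel $\kappa(x^\alpha y^\beta+x^\beta y^\alpha)$, $\alpha\le\beta\le1$, with the critical breakup rate $kx^\gamma$, $\gamma=\alpha+\beta-1>0$, and an arbitrary self-similar daughter distribution. We determine exactly which of these models can gel. If $\beta<1$, there is no gelation for any mass. If $\beta=1$, large masses gel if and only if one moment of the daughter distribution is finite. For the kernel $xy$ we find the exact critical mass for every daughter distribution. For that kernel and a class of daughter distributions that includes uniform binary breakup, every solution of subcritical mass converges to a unique self-similar profile.

## 1. Introduction

### Setting

Let $0<\alpha\le\beta\le1$, $\gamma=\alpha+\beta-1>0$ and $\kappa,k>0$. Particles merge with kernel
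$$K(x,y)=\kappa(x^\alpha y^\beta+x^\beta y^\alpha).$$
A particle of size $y$ breaks at rate $ky^\gamma$, with daughter distribution $b(x|y)=B(x/y)/y$. This exponent is the borderline between strong fragmentation, which prevents gelation, and weak fragmentation, which does not [3, 4].

Conservation of matter in a breakup means that $\theta B(\theta)\,d\theta$ is the law of a random variable $\Theta\in(0,1)$. We allow $\Theta$ to have **any** law on $(0,1)$. The standard examples are the power laws $B(\theta)=(\omega+2)\theta^\omega$, $\omega>-2$.

As in [8], the unknown is the mass distribution $\nu_t(dx)=xf(t,x)\,dx$. Write $M_p(t)=\langle\nu_t,x^p\rangle$, so that $M_0$ is the total mass, and let $m=M_0(0)>0$. Put
$$\mathcal C\phi(x,y)=\frac{K(x,y)}{y}\big(\phi(x+y)-\phi(x)\big),\qquad \mathcal F\phi(x)=kx^\gamma\big(\mathbb E\phi(\Theta x)-\phi(x)\big).$$

A *test function* is a Lipschitz function on $[0,\infty)$ with bounded support. A *solution* is a family $(\nu_t)_{t\ge0}$ of finite positive measures on $(0,\infty)$, with $M_0$ nonincreasing, such that for every test function $\phi$ the map $t\mapsto\langle\nu_t,\phi\rangle$ is continuous and
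$$\langle\nu_{t_2},\phi\rangle-\langle\nu_{t_1},\phi\rangle=\int_{t_1}^{t_2}\big(\langle\nu_t\otimes\nu_t,\mathcal C\phi\rangle+\langle\nu_t,\mathcal F\phi\rangle\big)\,dt\qquad(0\le t_1<t_2),\tag{1.1}$$
with absolutely convergent integrals. It is *mass-conserving* if $M_0\equiv m$.

### Previous results

- **Laurençot and van Roessel [8]** treated $K=xy$, $\omega=-1$. For every mass they constructed a mass-conserving solution, showed that $M_1(t)$ is finite for $t>0$ and asymptotic to a constant times $1/t$, and proved convergence to an explicit self-similar profile.
- **Laurençot [6]** treated $\alpha\ge1/2$, under integrability conditions on $B$ and the data. He obtained mass-conserving solutions, unique under a moment condition, for $m$ below the finite bound $k\,\mathbb E|\log\Theta|/(2\kappa\log2)$. Remark 1.3 there leaves open the effect of a non-integrable $B$. In [7] he constructed self-similar solutions in the same mass range. Their attractivity is expected from Piskunov's simulations [10].
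- For $K=xy$ and $-1<\omega\le0$, mass conservation fails when $m>2k/(\omega+1)$ [1].
- For $K=xy$, $\omega=0$ and $k=1/2$, Vigil and Ziff [13] predicted the critical mass $1$. **Tran and Van [11]** proved uniqueness for $m\le1$ and existence for $m<1/2$. In 2026 **Van [12]** extended existence to $m\le1$, for data with $\int(1+x^2)f(0,x)\,dx<\infty$. Convergence to stationary states of the associated Hamilton–Jacobi equation is studied in [9].

### Results

Define
$$n=\mathbb E\,\Theta^{-\gamma}\in(1,\infty],\qquad \Gamma(x,y)=\frac{K(x,y)}{2xy}\big(x^{1-\gamma}+y^{1-\gamma}-(x+y)^{1-\gamma}\big).$$
Let $\Gamma_+=\sup\Gamma$ and $\Gamma_-=\inf\Gamma$. Then $\Gamma_+\le\kappa$, and $\Gamma_-\ge\kappa(1-2^{-\gamma})$ if $\beta=1$ (see Section 2). Set
$$m_-=\frac{k(n-1)}{\Gamma_+}\qquad\text{and, if }\beta=1,\qquad m_+=\frac{k(n-1)}{\Gamma_-}.$$

**Theorem 1.** *Let $\nu_0$ be any finite positive measure on $(0,\infty)$, of mass $m>0$.*

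*(a) Suppose $\beta<1$ or $m\le m_-$. Then a solution exists. Every solution is mass-conserving and satisfies $\sup_{0<t\le T}tM_\gamma(t)<\infty$ for all $T$.*

*(b) Suppose $\beta<1$ or $m<m_-$. Then $M_\gamma(t)\le A/t$ for all $t>0$, where $A$ depends only on $m$ and the coefficients. If also $\mathbb E|\log\Theta|<\infty$, the images of $\nu_t$ under $x\mapsto t^{1/\gamma}x$, $t\ge1$, are tight in $(0,\infty)$. In particular, $\inf_{t\ge1}tM_\gamma(t)>0$ in that case.*

*(c) If $\beta=1$ and $m>m_+$, there is no mass-conserving solution.*

Thus **mass conservation fails for some initial datum if and only if $\beta=1$ and $\mathbb E\,\Theta^{-\gamma}<\infty$**. For power laws the condition is $\beta=1$ and $\omega>\gamma-2$.

For $K=xy$ we have $\Gamma\equiv1/2$, and $n=\mathbb E\,\Theta^{-1}$ is the mean number of fragments. So a mass-conserving solution exists **if and only if**
$$m\le m_c:=2k(n-1).$$

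The second theorem uses the condition
$$Q(\theta):=\mathbb P(\Theta\le\theta)/\theta\quad\text{is nondecreasing on }(0,1].\tag{M}$$
It holds whenever $\theta B(\theta)$ is nondecreasing, hence for all power laws with $\omega\ge-1$.

**Theorem 2.** *Let $K=xy$ and $m\le m_c$.*

*(a) If $M_1(0)<\infty$, or if (M) holds, the solution is unique.*

*(b) Assume (M) and $m<m_c$. There is exactly one measure $\nu_*$ of mass $m$ on $(0,\infty)$ whose images under $x\mapsto x/t$ satisfy (1.1) for $0<t_1<t_2$. It has a density bounded by $km$. For every solution of mass $m$, as $t\to\infty$,*
$$\sup_{r>0}\big|\nu_t((0,r/t])-\nu_*((0,r])\big|\to0,\qquad tM_1(t)\to\langle\nu_*,x\rangle\in(0,\infty).$$
*If the initial number of particles $M_{-1}(0)$ is finite, then*
$$\int_0^\infty\big|\nu_t((0,r/t])-\nu_*((0,r])\big|\,\frac{dr}{r^2}\le\frac{M_{-1}(0)}{t}.\tag{1.2}$$

**What is new.** Theorem 1 removes the smallness condition of [6] entirely when $\beta<1$ or $n=\infty$, and shows that in all other cases a mass restriction is necessary. To my knowledge, absence of gelation for all masses was known only for the model of [8], and a finite sharp threshold only for the model of [12]. Theorem 2 extends the self-similar asymptotics of [8] from $\omega=-1$ to all daughter distributions satisfying (M) and all subcritical masses, with a rate. This appears to be new even for $\omega=0$.

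We do not prove uniqueness or convergence outside the scope of Theorem 2. When $\alpha<\beta=1$, we do not decide the range $m_-<m\le m_+$.

**Method.** Transform methods for this problem go back to [8], and the Hamilton–Jacobi viewpoint to [11]. Those papers use special coefficients for which the transform satisfies a local equation. We show that a Stieltjes transform satisfies a local *inequality* for all our coefficients. For $\beta<1$ we add a Lyapunov functional that is exponential in the tail mass. Part (c) localizes the particle-number balance of [13]. Theorem 2 uses a weighted distance between tails, of the kind used in [5, 2].

## 2. Preliminaries

In Sections 2–4 the kernel in $\mathcal C$ may be replaced by any Borel kernel $\tilde K$ with $0\le\tilde K\le K$. No constant depends on $\tilde K$. The estimates therefore also apply to truncated equations.

Since $(xy)^\gamma(x^{1-\alpha}-y^{1-\alpha})(x^{1-\beta}-y^{1-\beta})\ge0$ and $\min(1,y/x)\le(y/x)^{1-\gamma}$,
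$$K\le\kappa(x^\gamma y+xy^\gamma),\qquad \frac Ky\min(1,y/x)\le2\kappa x^\gamma.\tag{2.1}$$
In particular, $\mathcal C\phi$ is bounded for every test function.

For $y\le x$, the last factor in $\Gamma$ is nondecreasing in $x$ and lies between $(2-2^{1-\gamma})y^{1-\gamma}$ and $y^{1-\gamma}$. Also $K\le2\kappa xy^\gamma$, and $K\ge\kappa xy^\gamma$ if $\beta=1$. This gives the stated bounds on $\Gamma_\pm$.

Let $\chi_R(x)=(1-x/R)_+$.

**Lemma 3.** *Every solution satisfies*
$$\langle\nu_t,\chi_R\rangle\ge e^{-5\kappa mR^\gamma t}\langle\nu_0,\chi_R\rangle.\tag{2.2}$$
*If $M_\gamma$ is locally bounded on $(0,\infty)$, the solution is mass-conserving.*

*Proof.* We have $\mathcal F\chi_R\ge0$. Treating $y\ge R/2$ and $y<R/2$ separately gives
$$-\mathcal C\chi_R\le\kappa(x^\gamma+xy^{\gamma-1})\min(\chi_R(x),y/R)\le\kappa R^\gamma\big(3\chi_R(x)+2\chi_R(y)\big).$$
This proves (2.2), which implies $M_0(0+)=m$.

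Next, $|\mathcal C\chi_R|\le2\kappa x^\gamma$ and $|\mathcal F\chi_R|\le kx^\gamma$, and both tend to $0$ pointwise as $R\to\infty$. If $M_\gamma$ is locally bounded, dominated convergence shows that $M_0$ is constant on $(0,\infty)$. ∎

Define the tail, including any lost mass, by
$$U(t,r)=m-\nu_t((0,r]),$$
and the upward and downward fluxes by
$$J^+(t,r)=\iint\frac{\tilde K(x,y)}{y}\mathbf 1_{x\le r<x+y}\,\nu_t(dx)\nu_t(dy),\qquad J^-(t,r)=k\int_{x>r}x^\gamma\,\mathbb P(\Theta x\le r)\,\nu_t(dx).$$
Use $\phi(x)=\int_x^\infty\zeta$ in (1.1), with $0\le\zeta\in C_c(0,\infty)$. This shows that $J^\pm\in L^1_{\rm loc}([0,\infty)\times(0,\infty))$ and that, for every $t$ and almost every $r$,
$$U(t,r)=U(0,r)+\int_0^t(J^+-J^-)(\tau,r)\,d\tau.\tag{2.3}$$
We may therefore apply the chain rule in $t$ for almost every $r$.

Let $u(t)>0$ be any measurable function. Splitting $J^-$ at $x=r/u(t)$ gives
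$$\nu_{t_2}((0,r])\le\nu_{t_1}((0,r])+k\int_{t_1}^{t_2}\Big[m\Big(\frac r{u(t)}\Big)^\gamma+M_\gamma(t)\,\mathbb P(\Theta\le u(t))\Big]dt.\tag{2.4}$$
By right-continuity this holds for all $r>0$.

## 3. A Hamilton–Jacobi inequality

For $s>0$ put
$$h_s(x)=\frac{sx^\gamma}{1+sx^\gamma},\qquad H(t,s)=\langle\nu_t,h_s\rangle,\qquad D=s\,\partial_sH=\langle\nu_t,h_s(1-h_s)\rangle.$$
By (2.2), $\nu_t\ne0$, so $0<D<H\le m$.

Let $\psi=1-h_s$. The test functions $\psi_j(x)=\psi(x+1/j)\chi_j(x)$ increase to $\psi$. Since $|\psi'|\le\psi/x$,
$$0\le\psi_j(x)-\psi_j(x+y)\le2\psi(x)\min(1,y/x).$$
Hence $|\mathcal C\psi_j|\le4\kappa/s$ by (2.1), and $x^\gamma\psi_j\le1/s$. We pass to the limit in (1.1), using monotone convergence for the fragmentation gain term and dominated convergence for the other terms:
$$\big[H(t,s)-M_0(t)\big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\big(\langle\nu_t\otimes\nu_t,\mathcal Ch_s\rangle+\langle\nu_t,\mathcal Fh_s\rangle\big)\,dt.\tag{3.1}$$
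Since $|(s\partial_s)^jH|\le m$ for $j=1,2$, it follows that $H-M_0$ and $D$ are jointly continuous in $(t,s)$.

Write $\vartheta=\Theta^\gamma$.

**Lemma 4.** *We have*
$$s\langle\nu_t\otimes\nu_t,\mathcal Ch_s\rangle\le\Gamma_+H^2+2\kappa HD,\tag{3.2}$$
*and the left side is at least $\Gamma_-H^2$ when $\tilde K=K$. Moreover,*
$$kH\,\mathbb E\frac{(1-\vartheta)(H-D)}{\vartheta H+(1-\vartheta)D}\le-s\langle\nu_t,\mathcal Fh_s\rangle\le k(n-1)H.\tag{3.3}$$

*Proof.* Since $h_s$ is increasing, it suffices to take $\tilde K=K$. Then
$$s\,\mathcal Ch_s=P(x,y)\,h_s(x)h_s(x+y),\qquad P(x,y)=\frac Ky\big(x^{-\gamma}-(x+y)^{-\gamma}\big),$$
and $P(x,y)+P(y,x)=2\Gamma(x,y)$. Furthermore,
$$0\le h_s(x+y)-h_s(y)\le\frac{sx^\gamma}{(1+sy^\gamma)^2}=(x/y)^\gamma h_s(y)(1-h_s(y))$$
and, by (2.1),
$$P(x,y)(x/y)^\gamma\le\frac{K}{y^\gamma(x+y)}\le2\kappa.$$
Replacing $h_s(x+y)$ by $h_s(y)$ and symmetrizing proves both coagulation bounds.

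For fragmentation, direct computation gives
$$-s\mathcal Fh_s=k\,\mathbb E\big[h_{\vartheta s}/\vartheta-h_s\big].$$
The upper bound in (3.3) follows from $h_{\vartheta s}\le h_s$. For the lower bound, note that
$$\frac{h_{\vartheta s}}\vartheta=\frac{h_s^2}{\vartheta h_s+(1-\vartheta)h_s(1-h_s)}.$$
The Cauchy–Schwarz inequality yields $H(t,\vartheta s)/\vartheta\ge H^2/(\vartheta H+(1-\vartheta)D)$. Subtract $H$ and take expectations. ∎

Since $M_0$ is nonincreasing, we obtain
$$s\big[H(t,s)\big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\mathcal R(H,D)\,dt,\tag{3.4}$$
where
$$\mathcal R(h,d)=\Gamma_+h^2+2\kappa hd-kh\,\mathbb E\frac{(1-\vartheta)(h-d)}{\vartheta h+(1-\vartheta)d}.$$
On $\{0<d<h\}$, the function $\mathcal R$ is continuous and increasing in $d$.

**Proposition 5.** *Let $0<m'<m_-$ and $c>0$. There is a constant $A$, depending only on $m,m',c$ and the coefficients, such that*
$$H(t,ct)\le m'\ \text{ on }(0,T]\quad\Longrightarrow\quad M_\gamma(t)\le A/t\ \text{ on }(0,T].$$

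*Proof.* Let $C=2\kappa/\mathbb E(1-\vartheta)$ and $0<\varepsilon<k/C$. Suppose $h\le m'$ and $0<d\le\varepsilon h/(\varepsilon+h)$. Monotonicity in $d$ gives
$$\frac{\mathcal R(h,d)}{h^2}\le\Gamma_++\frac{2\kappa\varepsilon}{\varepsilon+h}-k\,\mathbb E\frac{1-\vartheta}{\varepsilon+\vartheta h}\le\Gamma_+-(k-C\varepsilon)\,\mathbb E\frac{1-\vartheta}{\varepsilon+\vartheta m'}.$$
As $\varepsilon\to0$, the right side tends to $\Gamma_+-k(n-1)/m'\in[-\infty,0)$. We can therefore fix $\varepsilon,c_1>0$ such that
$$\mathcal R(h,d)\le-c_1h^2\qquad\text{if }h\le m'\text{ and }0<d\le\frac{\varepsilon h}{\varepsilon+h}.\tag{3.5}$$

Define $W(y)>0$ by $We^{W/\varepsilon}=y$. Then $W\le y$ and $yW'=\varepsilon W/(\varepsilon+W)$. Fix
$$A>e^{m/\varepsilon}\max(m/c,\,1/c_1).$$
For $\delta>0$, we compare $H$ with the barrier
$$\Phi(t,s)=W(As/t)+\delta/s\qquad\text{on }\{0<s\le ct,\ t\le T\}.$$
Note that $\Phi>m$ if $s=ct$ or $s\le\delta/m$.

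To allow for possible jumps of $M_0$, let $H^*(t,s)=H(t-,s)$. This function is upper semicontinuous, $H\le H^*\le m$, and $s\partial_sH^*=D$. The set $\{H^*\ge\Phi\}$ is therefore compact.

Suppose this set is nonempty, and choose a point $(t_0,s_0)$ in it with $t_0$ minimal. Then $s_0<ct_0$, and $H<\Phi$ at earlier times. Hence $H^*(t_0,\cdot)\le\Phi(t_0,\cdot)$ on $(0,ct_0)$, with equality at $s_0$. Put
$$h=H^*(t_0,s_0),\qquad d=D(t_0,s_0),\qquad W_0=W(As_0/t_0).$$
Then $W_0\le h\le m'$, and equality of the $s$-derivatives gives
$$d=\frac{\varepsilon W_0}{\varepsilon+W_0}-\frac\delta{s_0}\le\frac{\varepsilon h}{\varepsilon+h}.$$

For $t<t_0$ close to $t_0$, (3.4) implies
$$s_0\big(\Phi(t_0,s_0)-\Phi(t,s_0)\big)\le\int_t^{t_0}\mathcal R(H,D)(\tau,s_0)\,d\tau.$$
Divide by $t_0-t$ and let $t\uparrow t_0$. By (3.5), $s_0\partial_t\Phi(t_0,s_0)\le\mathcal R(h,d)\le-c_1h^2$. On the other hand,
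$$s_0\partial_t\Phi(t_0,s_0)\ge-\frac{s_0}{t_0}W_0=-\frac{W_0^2e^{W_0/\varepsilon}}A>-c_1h^2.$$
This contradiction shows that $H<\Phi$.

Letting $\delta\to0$ gives $H(t,s)\le As/t$ for $s\le ct$. Finally, $H(t,s)/s\uparrow M_\gamma(t)$ as $s\downarrow0$. ∎

## 4. A Lyapunov functional when $\beta<1$

When $\beta<1$, interactions between particles of very different sizes are weak compared with fragmentation. Coagulation can then dominate only near scales that carry substantial mass. We choose a weight that makes the downward flux at the lower edge of such a group of scales outweigh the upward flux inside it.

The following discrete inequality makes this precise.

**Lemma 6.** *Given $m,\sigma,\delta>0$ and $q>1$, there is $\Lambda>0$ with the following property. Suppose that, for $i,l\in\mathbb Z$,*
$$\mu_i\ge0,\qquad\sum_i\mu_i\le m,\qquad G_{i+1}=G_ie^{-\Lambda\mu_i}>0,\qquad0<a_i\le q^{2|i-l|}a_l.$$
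*Put $b_i=\sum_lq^{-\sigma|i-l|}\mu_l$. Then*
$$\sum_ia_iG_i\,b_i\min(\mu_i,1/\Lambda)\le2\delta\sum_ia_iG_i\mu_i.$$

*Proof.* Choose $N\in\mathbb N$ with $mq^{-\sigma N}\le\delta/2$, and let $L=(2N+1)mq^{2N}/\delta$. Define $\tau_0=0$ and $\tau_{j+1}=\tau_j+Le^{\tau_j}$. Take $\Lambda>2\tau_{2N+1}/\delta$.

The indices with $b_i\le\delta$ contribute at most $\delta\sum a_iG_i\mu_i$.

Suppose $b_i>\delta$. Then $\sum_{|l-i|\le N}\mu_l>\delta/2$. The partial sums
$$S_j=\Lambda(\mu_{i-N}+\dots+\mu_{i-N+j-1})$$
satisfy $S_0=0$ and $S_{2N+1}>\tau_{2N+1}$. Hence $S_{j+1}-S_j>Le^{S_j}$ for some $0\le j\le2N$, since otherwise $S_j\le\tau_j$ by induction. For $l=i-N+j$,
$$G_l\mu_l=G_{i-N}\,e^{-S_j}\,\frac{S_{j+1}-S_j}\Lambda\ge\frac{LG_i}\Lambda.$$
As $b_i\le m$, the $i$-th term on the left is at most
$$\frac{m\,a_iG_i}\Lambda\le\frac{mq^{2N}}L\,a_lG_l\mu_l=\frac\delta{2N+1}\,a_lG_l\mu_l.$$
Each $l$ is used by at most $2N+1$ indices $i$. Summing proves the lemma. ∎

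**Proposition 7.** *Let $\beta<1$ and $\sigma=\min(\gamma,(1-\beta)/2)$. Every solution satisfies*
$$H(t,s)\le C(s/t)^{\sigma/\gamma}\qquad(t,s>0),$$
*where $C$ depends only on $m$ and the coefficients.*

*Proof.* For $R>0$ set
$$w(r)=\min\{(r/R)^\sigma,(R/r)^\gamma\},\qquad v(r)=\min(r/R,1).$$
Then $r^\gamma w(r)=R^\gamma v(r)^{\gamma+\sigma}$, and $w(r)\le w(x)(r/x)^\sigma$ for $r\ge x$. For $\Lambda>0$ to be chosen, define
$$\mathcal E(t)=\int_0^\infty\big(e^{\Lambda U}-1\big)w\,\frac{dr}r,\qquad I^\pm(t)=\int_0^\infty e^{\Lambda U}J^\pm w\,\frac{dr}r.$$

Fix $q>1$ with $\mathbb P(\Theta\le q^{-2})>0$. Suppressing $t$, put
$$\mu_i=\nu((q^i,q^{i+1}]),\qquad G_i=e^{\Lambda U(q^i)},\qquad a_i=q^{i\gamma}w(q^i).$$
These satisfy the hypotheses of Lemma 6, because $\gamma+\sigma\le2$.

*Downward flux.* If $x\in(q^i,q^{i+1}]$ and $\Theta\le q^{-2}$, then $[\Theta x,x)\supset(q^{i-1},q^i)$. On the latter interval, $e^{\Lambda U}\ge G_i$ and $w\ge q^{-\sigma}w(q^i)$. Thus
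$$I^-\ge c_2\sum_ia_iG_i\mu_i,\qquad c_2=k\,\mathbb P(\Theta\le q^{-2})\,q^{-\sigma}\log q.\tag{4.1}$$

*Upward flux.* We have $K\le2\kappa\min(x,y)^\alpha\max(x,y)^\beta$ and
$$\int_x^{x+y}(r/x)^\sigma\,\frac{dr}r\le\min\{y/x,\ \sigma^{-1}(y/x)^\sigma\}.$$
Since $\alpha\ge\sigma$ and $1-\beta-\sigma\ge\sigma$, considering $y\le x$ and $y>x$ separately gives
$$\frac Ky\int_x^{x+y}(r/x)^\sigma\,\frac{dr}r\le\frac{2\kappa}\sigma\,x^\gamma\min(x/y,y/x)^\sigma.$$
As $U$ is nonincreasing in $r$,
$$I^+\le\frac{2\kappa}\sigma\iint x^\gamma w(x)\,e^{\Lambda U(x)}\min(x/y,y/x)^\sigma\,\nu(dx)\nu(dy).$$
Also, whether or not $\nu$ has atoms,
$$\int_{(q^i,q^{i+1}]}e^{\Lambda U}d\nu=G_i\int_{(q^i,q^{i+1}]}e^{-\Lambda\nu((q^i,x])}\,\nu(dx)\le G_i\int_0^{\mu_i}e^{-\Lambda z}dz\le G_i\min(\mu_i,1/\Lambda).$$
Consequently
$$I^+\le C_2\sum_ia_iG_i\,b_i\min(\mu_i,1/\Lambda),\qquad C_2=2\kappa q^{2+\sigma}/\sigma.\tag{4.2}$$

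*Dissipation.* The constants $c_2$ and $C_2$ do not depend on $\Lambda$ or $R$. Take $\Lambda$ from Lemma 6 with $\delta=c_2/(4C_2)$. Then $I^+\le I^-/2$ for all $R$ and $t$.

Since $a_i\le R^\gamma$, (4.2) shows that $I^+$ is bounded in time. Apply the chain rule to (2.3), integrate against $w\,dr/r$ over $[1/j,j]$, and let $j\to\infty$ by monotone convergence. We find that $\mathcal E$ is locally absolutely continuous and
$$\mathcal E'=\Lambda(I^+-I^-)\le-cR^\gamma\langle\nu_t,v^{\gamma+\sigma}\rangle.\tag{4.3}$$
Here and below the constants are independent of $R$.

We have $\Lambda U\le e^{\Lambda U}-1\le\Lambda e^{\Lambda m}U$ and
$$\sigma^{-1}v(x)^\sigma\le\int_0^xw\,\frac{dr}r\le(\sigma^{-1}+\gamma^{-1})\,v(x)^\sigma.$$
By Fubini's theorem, $\mathcal E(t)$ is bounded above and below by positive constant multiples of
$$\langle\nu_t,v^\sigma\rangle+m-M_0(t).$$
Since $\mathcal E$ is nonincreasing, $m-M_0(t)\le C\langle\nu_0,v^\sigma\rangle$. Letting $R\to\infty$ shows that $M_0\equiv m$.

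Hölder's inequality and (4.3) now give $\mathcal E'\le-cR^\gamma\mathcal E^{1+\gamma/\sigma}$. Therefore
$$\langle\nu_t,v^\sigma\rangle\le C(tR^\gamma)^{-\sigma/\gamma}.$$
For $R=s^{-1/\gamma}$ we have $h_s\le v^\gamma\le v^\sigma$, which finishes the proof. ∎

## 5. Proof of Theorem 1

### Upper bounds and mass conservation

We apply Proposition 5 in three cases.

1. If $m<m_-$, take $m'=m$ and $c=1$.
2. If $\beta<1$, take any $m'\in(0,m_-)$. By Proposition 7, $H(t,ct)\le m'$ for all $t>0$ when $c$ is small enough.
3. If $m=m_-<\infty$, fix $R$ with $\langle\nu_0,\chi_R\rangle>0$. By (2.2), for $t\le T$,
$$m-H(t,1)\ge\langle\nu_t,1-h_1\rangle\ge\frac{e^{-5\kappa mR^\gamma T}}{1+R^\gamma}\langle\nu_0,\chi_R\rangle>0.$$
So the proposition applies with $c=1/T$ and some $m'<m$.

In every case,
$$M_\gamma(t)\le A_T/t\qquad(0<t\le T),\tag{5.1}$$
and in the first two cases $A_T$ depends only on $m$ and the coefficients. By Lemma 3, every solution conserves mass.

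### Existence

Let $K_j=K\mathbf 1_{\{x,y\ge1/j,\ x+y\le j\}}$, and let $\nu_0^j$ be the image of $\nu_0$ under $x\mapsto\min(x,j)$. On $(0,j]$ the rates $K_j/y$ and $kx^\gamma$ are bounded. The truncated equation is therefore an ordinary differential equation with locally Lipschitz right side in the Banach space of finite measures on $(0,j]$. It preserves total mass. It also preserves positivity, because its loss terms are bounded multiples of the unknown. Hence it has a global solution $\nu^j$.

Since $\langle\nu_0^j,\chi_R\rangle\ge\langle\nu_0,\chi_R\rangle$, estimate (5.1) holds uniformly in $j$. For a test function $\phi\ge0$ and large $j$, dropping the fragmentation gain term gives
$$\langle\nu_t^j,\phi\rangle\ge\langle\nu_0,\phi\rangle-C_\phi t.\tag{5.2}$$

Fix $t,\delta>0$. By (5.2) and mass conservation, there are $\tau\in(0,t)$ and $r_0>0$ such that $\nu_\tau^j((0,r_0])\le\delta$ for large $j$. Apply (2.4) on $[\tau,t]$ with $u=\sqrt r$. It gives $\nu_t^j((0,r])\le2\delta$ for small $r$, uniformly in large $j$. Together with (5.1), this shows that $(\nu_t^j)_j$ is tight in $(0,\infty)$.

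By (5.1), the functions $t\mapsto\langle\nu_t^j,\phi\rangle$ are uniformly Lipschitz on compact subsets of $(0,\infty)$. So a subsequence converges narrowly, for every $t>0$, to measures $\nu_t$ of mass $m$ satisfying (5.1).

The truncated coagulation integrands converge to $\mathcal C\phi$ boundedly and locally uniformly on $(0,\infty)^2$. The function $\mathcal F\phi$ is continuous on $[0,\infty)$ and is $o(x^\gamma)$ at infinity. Hence (1.1) passes to the limit for $t_1>0$.

Inequality (5.2) also passes to the limit. Since the masses are equal, it implies that $\nu_t\to\nu_0$ narrowly as $t\to0$. Now let $t_1\to0$ in (1.1), with $\phi\ge0$. All integrands are bounded except the nonnegative fragmentation gain term, which is therefore integrable by monotone convergence. Thus $\nu$ is a solution, and (a) is proved.

### Tightness in (b)

Apply (2.4) on $[0,t]$ with $r=\rho t^{-1/\gamma}$ and $u(\tau)=\sqrt\rho\,(\tau/t)^{1/(2\gamma)}$. Using $M_\gamma(\tau)\le A/\tau$, we get for $t\ge1$
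$$\nu_t((0,\rho t^{-1/\gamma}])\le\nu_0((0,\rho])+2km\rho^{\gamma/2}+2\gamma kA\,\mathbb E\log_+(\sqrt\rho/\Theta).$$
If $\mathbb E|\log\Theta|<\infty$, the right side tends to $0$ as $\rho\to0$. Tightness at infinity follows from $tM_\gamma(t)\le A$. This proves (b).

### Proof of (c)

Suppose mass is conserved. By (3.1) and Lemma 4, for almost every $t$,
$$s\,\partial_tH\ge\Gamma_-H^2-k(n-1)H=\Gamma_-H(H-m_+).$$
Since $H(0,s)\to m>m_+$ as $s\to\infty$, we can fix $s$ with $H(0,s)>m_+$. Then $H(\cdot,s)$ grows at least linearly, contradicting $H\le m$. ∎

## 6. Proof of Theorem 2

Now $K=xy$, $\gamma=1$ and $\kappa=\Gamma_+=1/2$. By Theorem 1, all solutions conserve mass and satisfy (5.1). For two solutions $\nu,\tilde\nu$ of mass $m$, write
$$\eta=\nu-\tilde\nu,\qquad\bar\nu=(\nu+\tilde\nu)/2.$$

### Uniqueness when $M_1(0)<\infty$

By (3.1) and (3.2), $\partial_t(H/s)\le\frac32(H/s)^2$. Since $H(0,s)/s\le M_1(0)$, it follows that $M_1$ is bounded near $t=0$. By (5.1), it is bounded on bounded time intervals.

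Hence, as an identity of finite measures integrated in time,
$$\partial_t\eta+(m+k)x\eta=g,$$
where
$$\langle g,\phi\rangle=\langle\eta*\bar\nu,x\phi\rangle+k\langle\eta,x\,\mathbb E\phi(\Theta x)\rangle.$$
If $\eta_0=0$, then $\eta_t=\int_0^te^{-(m+k)x(t-\tau)}g_\tau\,d\tau$. In total variation norm, this gives
$$\|\eta_t\|+(m+k)\int_0^t\|x\eta_\tau\|\,d\tau\le\int_0^t\|g_\tau\|\,d\tau.$$
Since $\|g\|\le(m+k)\|x\eta\|+\langle\bar\nu,x\rangle\|\eta\|$, Gronwall's lemma yields $\eta=0$.

### A contraction under (M)

For measures of mass $m$ with tails $U,\tilde U$, and for $\varepsilon\ge0$, define
$$d_\varepsilon(\nu,\tilde\nu)=\int_0^\infty\frac{|U-\tilde U|(r)}{(r+\varepsilon)^2}\,dr.$$

**Lemma 8.** *Under (M), any two solutions of mass $m\le m_c$ satisfy*
$$d_\varepsilon(\nu_t,\tilde\nu_t)\le e^{m\varepsilon t}\,d_\varepsilon(\nu_0,\tilde\nu_0).$$

*Proof.* The function $Q$ is right-continuous and $Q(1)=1$. So $dQ$ is a positive measure on $(0,1]$ of mass at most $1$, and
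$$J^-(r)=kr\int_{x>r}Q(r/x)\,\nu(dx)=kr\Big(U(r)-\int U(r/\theta)\,dQ(\theta)\Big).\tag{6.1}$$

The set $\{z\in(0,r):z<x,\ r-z<y\}$ has length $(x+y-r)_+-(x-r)_+-(y-r)_+$. Symmetrizing $J^+=\iint x(\mathbf 1_{x+y>r}-\mathbf 1_{x>r})\,\nu(dx)\nu(dy)$ therefore gives
$$J^+(r)=\frac r2(\nu*\nu)((r,\infty))-mrU(r)+\frac12\int_0^rU(z)U(r-z)\,dz.$$

Let $V=U-\tilde U$, extended by $0$ for $r\le0$, and let $\bar U$ be the tail of $\bar\nu$. Because the masses agree, (2.3) becomes
$$\partial_tV=-(m+k)rV+r\int V(r-y)\,\bar\nu(dy)+\int_0^rV(z)\bar U(r-z)\,dz+kr\int V(r/\theta)\,dQ(\theta).$$
The three integral operators preserve positivity. Hence $|V|$ satisfies the same relation with $\le$ in place of equality.

Let $\varepsilon>0$ and $\zeta(r)=(r+\varepsilon)^{-2}$. By (5.1), $V(t,\cdot)$ is bounded in $L^1$, locally uniformly in $t>0$. Also $r\zeta$ is bounded and $\zeta$ is integrable. So we may integrate against $\zeta$ and use Fubini's theorem:
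$$\frac d{dt}\int|V|\zeta\le\int|V|\,(Z_1+Z_2),$$
where
$$Z_1(x)=\int\Big[(x+y)\zeta(x+y)-x\zeta(x)+\int_x^{x+y}\zeta\Big]\bar\nu(dy),$$
$$Z_2(x)=kx\Big(\int\theta^2\zeta(\theta x)\,dQ(\theta)-\zeta(x)\Big).$$
Since $x^2\zeta(x)$ is increasing, $Z_2\le0$. Since $x\zeta(x)+\int_0^x\zeta=\varepsilon^{-1}-\varepsilon\zeta(x)$,
$$Z_1(x)=\varepsilon\int\big(\zeta(x)-\zeta(x+y)\big)\,\bar\nu(dy)\le m\varepsilon\,\zeta(x).$$

The integral $\int|V|\zeta$ is continuous at $t=0$, by (2.3) and $|V|\le m$. Gronwall's lemma proves the claim for $\varepsilon>0$, and monotone convergence gives it for $\varepsilon=0$. ∎

Taking equal initial data completes the proof of (a).

### Convergence to the profile

Assume (M) and $m<m_c$. For $\lambda>0$, let $\nu_t^\lambda$ be the image of $\nu_{\lambda t}$ under $x\mapsto\lambda x$. This is again a solution of mass $m$, so $\langle\nu_t^\lambda,x\rangle\le A/t$.

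By (6.1), $J^-\le kmr$. Hence, by (2.3) and right-continuity,
$$U(t_1,r)-U(t_2,r)\le kmr(t_2-t_1)\qquad(t_1<t_2,\ r>0).\tag{6.2}$$
In particular, $\nu_1^\lambda((0,r])\le\nu_0((0,r/\lambda])+kmr$. The family $(\nu_1^\lambda)_{\lambda\ge1}$ is therefore tight in $(0,\infty)$.

The initial tail $U(0,r/\lambda)$ of $\nu^\lambda$ tends to $m$ for every $r$ as $\lambda\to\infty$. So for any two solutions of mass $m$, Lemma 8 and dominated convergence give
$$d_1(\nu_1^\lambda,\tilde\nu_1^{\lambda'})\le e^m\,d_1(\nu_0^\lambda,\tilde\nu_0^{\lambda'})\to0\qquad(\lambda,\lambda'\to\infty).$$
All narrow limit points therefore coincide. Thus $\nu_1^\lambda$ converges narrowly to a measure $\nu_*$ of mass $m$ on $(0,\infty)$. This measure does not depend on the initial datum, and $0<\langle\nu_*,x\rangle\le A$.

The measure $\nu_t^\lambda$ is the image of $\nu_1^{\lambda t}$ under $x\mapsto x/t$, so it converges to the corresponding image of $\nu_*$. As in the existence proof, these limits satisfy (1.1) at positive times. Conversely, any self-similar solution of mass $m$, restarted at time $1$, has its own profile as its rescaled limit. That profile must therefore equal $\nu_*$.

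Apply (6.2) to $\nu^\lambda$ and let $\lambda\to\infty$. The tail $U_*$ of $\nu_*$ then satisfies
$$U_*(t_1r)-U_*(t_2r)\le km(t_2-t_1)r,$$
first at continuity points and then everywhere by right-continuity. So $\nu_*$ has a density bounded by $km$. Its distribution function is continuous, and the distribution functions therefore converge uniformly.

For (1.2), note that $\int_0^\infty\nu_0((0,r/\lambda])\,r^{-2}dr=M_{-1}(0)/\lambda$. Lemma 8 with $\varepsilon=0$ gives
$$d_0(\nu_1^\lambda,\nu_1^{\lambda'})\le M_{-1}(0)\,(1/\lambda+1/\lambda').$$
Let $\lambda'\to\infty$, use Fatou's lemma, and take $\lambda=t$.

### Convergence of the moment

Divide (3.1) by $s$ and let $s\downarrow0$. We have
$$-\frac{\mathcal Fh_s(x)}s=kx^2\,\mathbb E\frac{1-\Theta}{(1+sx)(1+s\Theta x)}\ \uparrow\ kx^2\,\mathbb E(1-\Theta).$$
Together with (3.2), this gives, for $0<t_1<t_2$,
$$M_1(t_2)+k\,\mathbb E(1-\Theta)\int_{t_1}^{t_2}M_2\,dt\le M_1(t_1)+\frac32\int_{t_1}^{t_2}M_1^2\,dt.$$

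Apply this to $\nu^\lambda$, whose moments we denote by $M_p^\lambda$, and use $M_1^\lambda(t)\le A/t$. There is a constant $C$, independent of $\lambda$, such that

- $\int_{1/2}^2M_2^\lambda\,dt\le C$;
- $M_1^\lambda(t)-Ct$ is nonincreasing on $[1/2,2]$.

The first property gives uniform integrability of $x$ after integration in time. Hence, for every interval $I\subset[1/2,2]$,
$$\int_IM_1^\lambda\,dt\to\langle\nu_*,x\rangle\int_I\frac{dt}t.$$
The second gives, for $0<\delta<1/2$,
$$\frac1\delta\int_1^{1+\delta}M_1^\lambda\,dt-C\delta\le M_1^\lambda(1)\le\frac1\delta\int_{1-\delta}^1M_1^\lambda\,dt+C\delta.$$
Letting $\lambda\to\infty$ and then $\delta\to0$, we obtain $\lambda M_1(\lambda)=M_1^\lambda(1)\to\langle\nu_*,x\rangle$. ∎

For $\omega=-1$ and $m=1$, uniqueness identifies our solution with the one constructed in [8]. In that case $\nu_*$ is the Lambert-function profile found there, and $\langle\nu_*,x\rangle=e^{1/k}-1$.
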